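\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[proposition]{Assumption}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\un}{\mathbf 1}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

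\begin{document}

\title{Magnetic Schr\"odinger operators with white noise potential:\\ optimal condition and Poisson statistics\\ at the bottom of the spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Schr\"odinger operator with a white noise electric potential and an arbitrary locally square integrable magnetic potential, on large boxes in dimensions $2$ and $3$. We give a necessary and sufficient condition for the lowest eigenvalues to have the same leading order as without a magnetic field. Under this condition alone, they have Poisson statistics and the eigenfunctions have a deterministic limit shape. For a class of fields containing the uniform one, we determine the centring up to an error smaller than the fluctuations. At zero field this proves two conjectures of Hsu and Labb\'e, the first after a correction of its centring. We also answer a question of Hsu on white noise magnetic fields.

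\medskip\noindent
{\bf MSC2020 subject classifications}: Primary 35J10, 60H25; Secondary 60G70, 60L30.
\end{abstract}

\section{Introduction}

The subject of this article is the random operator
\begin{equation}\label{eq:H}
H=(i\nabla+A)^2+\xi
\end{equation}
on $B_L=(-L/2,L/2)^d$, $d\in\{2,3\}$, with Dirichlet boundary condition, where $\xi$ is a Gaussian white noise and $A$ is a magnetic potential. It describes a charged particle in a disordered medium. The particle's lowest energies $\lambda_1^L\le\lambda_2^L\le\cdots$ come from rare deep wells of the noise, and we want to describe them as $L\to\infty$.

For $A=0$, \eqref{eq:H} is the continuous Anderson Hamiltonian. It has to be renormalised, and constructions can be found in \cite{AC15,GUZ20,Lab19,MvZ25}. The leading order of $\lambda_n^L$ was found by Chouk and van Zuijlen \cite{CvZ21} for $d=2$ and by Hsu and Labb\'e \cite{HL23} for $d=3$. The latter authors conjectured Poisson statistics for the eigenvalues and a limit shape for the eigenfunctions. Such results are known for $d=1$ \cite{DL20}, where the exact tail of $\lambda_1^L$ is also available \cite{KKY26}, and for some lattice models \cite{BK16,CLvZ25}. To our knowledge they are open for white noise in dimensions $2$ and $3$.

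In the magnetic case, Hsu \cite{Hsu25} constructed \eqref{eq:H} for $d=2$ and $A$ locally H\"older of exponent larger than $1/2$. That paper proves $\lambda_n^L\sim-C_{\rm GN}\log L$, with $C_{\rm GN}$ the Gagliardo--Nirenberg constant, provided that
\begin{equation}\label{eq:Hsu}
|A(x)-A(y)|\le C(\log L)^{\gamma_0}|x-y|^{\alpha_0}\ \text{ on }B_L,\qquad \alpha_0>\tfrac12,\quad\gamma_0<\tfrac{1+\alpha_0}2 .
\end{equation}
It leaves open whether the same holds for the white noise magnetic field of \cite{MM22}.

Our purpose is to replace \eqref{eq:Hsu} by the optimal condition, and the leading order by a limit law. Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$ on $\R^d$, and set
\[
p=2-\frac d2,\qquad m=\|Q^2\|_2,\qquad \rho=\frac{m^2}2,\qquad
t_L=\Big(\frac{d\log L}\rho\Big)^{1/p},\qquad b_L=\frac{t_L^{1-p}}{p\rho}.
\]
For $d=2$ one has $\rho=2/C_{\rm GN}$, so $t_L=C_{\rm GN}\log L$ and $b_L=C_{\rm GN}/2$.

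Let $\varrho_\eps=\eps^{-d}\varrho(\cdot/\eps)$, where $\varrho\in C_c^\infty$ is a radial probability density, and write $f^\eps=\varrho_\eps*f$. The renormalisation constants are
\[
c_\eps=\langle\varrho_\eps,(1-\Delta)^{-1}\varrho_\eps\rangle,\qquad c'_\eps=c'\log(1/\eps),
\]
where $c'=0$ for $d=2$, and $c'$ is the coefficient of the logarithmic counterterm of \cite{Lab19} for $d=3$. The conventions of \cite{HL23,Hsu25} give the same operator up to an additive constant.

\begin{theorem}\label{thm1}
Let $A\in L^2_{\rm loc}(\R^d;\R^d)$ and let $U$ be a bounded open set. The Dirichlet operators $H_\eps=(i\nabla+A)^2+\xi^\eps+c_\eps+c'_\eps$ on $L^2(U)$ converge in probability, in the norm-resolvent sense, to a self-adjoint operator $H$ which is bounded below and has compact resolvent.
\end{theorem}

Let $E_A(U)$ be the lowest Dirichlet eigenvalue of $(i\nabla+A)^2$ on $U$, and let $B_{z,\ell}=z+B_\ell$.

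\begin{assumption}\label{ass:A}
For every $\eta>0$ and all sufficiently large $L$,
\[
\big|\{z\in B_L:\ E_A(B_{z,1})\le\eta t_L\}\big|\ge L^{d-\eta}.
\]
\end{assumption}

\begin{theorem}\label{thm2}
For $A\in L^2_{\rm loc}$ the following are equivalent:
\begin{enumerate}
\item Assumption \ref{ass:A} holds;
\item $\lambda_1^L/t_L\to-1$ in probability;
\item almost surely, $\lambda_n^L\sim-t_L$ for every $n\ge1$.
\end{enumerate}
\end{theorem}

The fluctuations require no further hypothesis. Let $\varphi_n^L$ be the normalised eigenfunctions, extended by zero.

\begin{theorem}\label{thm3}
Under Assumption \ref{ass:A} there are numbers $a_L\sim t_L$ such that the following hold as $L\to\infty$.
\begin{enumerate}
\item The sequence $\big((\lambda_n^L+a_L)/b_L\big)_{n\ge1}$ converges in law to the ordered points of a Poisson process of intensity $e^x\,dx$ on $\R$.
\item For every $n$ there are random points $x_n=x_n^L$ such that, in probability,
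\[
t_L^{-d/4}|\varphi_n^L|\Big(x_n+\frac\cdot{\sqrt{t_L}}\Big)\to\frac Q{\|Q\|_2}\ \text{ in }L^2,\qquad
t_L^{-1}\xi\Big(x_n+\frac\cdot{\sqrt{t_L}}\Big)\to-Q^2\ \text{ in }\mathcal S'.
\]
If $A=0$, the first convergence is also uniform, and $x_n$ can be taken to be a maximum point of $|\varphi_n^L|$.
\end{enumerate}
\end{theorem}

\begin{example}[Growing fields]
Subtracting a constant from $A$ and testing on a box of side $r\le1$, one sees that \eqref{eq:Hsu} implies $E_A(B_{z,1})\lesssim r^{-2}+(\log L)^{2\gamma_0}r^{2\alpha_0}$. This is $o(\log L)$ for the best $r$, so Theorem \ref{thm2} contains the result of \cite{Hsu25}. Similarly, Assumption \ref{ass:A} holds if $A\in C^1$ and $|\curl A(x)|=o((\log|x|)^{1/p})$. For $d=2$ it fails if $\curl A(x)\ge c\log|x|$ with $c>0$, because $E_A(U)\ge\inf_U\curl A$.
\end{example}

\begin{example}[Stationary fields]
Let $A$ be random and independent of $\xi$, with $z\mapsto E_A(B_{z,1})$ stationary. By the ergodic theorem, Assumption \ref{ass:A} holds almost surely, without any moment condition. The theorems then apply conditionally on $A$.
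\end{example}

We next identify $a_L$. The Hilbert--Schmidt operator $\cK=Q(1-\Delta)^{-1}Q$ has eigenvalues $\mu_0=1$, $\mu_1=\dots=\mu_d=\frac13$, and $\mu_j\in(0,\frac13)$ for $j>d$; see (Q2) below. Put
\[
\gamma=\frac{\|\partial_1(Q^2)\|_2^2}{m^2},\qquad
\cD=e^{-1-d/3}\prod_{j>d}e^{-\mu_j}\Big(\frac{1-\mu_j}{1-3\mu_j}\Big)^{1/2},\qquad
C_0=\frac{\gamma^{d/2}m^{d-1}\cD}{(2\pi)^{(d+1)/2}},
\]
and
\[
(\theta,C_*)=\Big(\frac32-\frac\rho{4\pi},\ C_0\Big)\ \text{ if }d=2,\qquad
(\theta,C_*)=\big(2,\ e^{-\rho/(8\pi)}C_0\big)\ \text{ if }d=3.
\]

\begin{assumption}\label{ass:B}
There is $\kappa\in(0,\frac12)$ such that, with $\ell_L=t_L^{\kappa-1/2}$ and $z$ uniformly distributed in $B_L$,
\[
b_L^{-1}\inf_{\phi\text{ Lipschitz}}\|A-\nabla\phi\|^2_{L^\infty(B_{z,\ell_L})}\to0\quad\text{in probability.}
\]
\end{assumption}

This holds for every $A\in C^1$ with bounded curl, hence for the Anderson and Landau Hamiltonians. It also holds under \eqref{eq:Hsu} if $\gamma_0<\alpha_0/2$.

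\begin{theorem}\label{thm4}
\begin{enumerate}
\item Let $A=0$ and $\kappa>0$. As $x\to\infty$, uniformly over $x^{\kappa-1/2}\le\ell\le x^{1/\kappa}$,
\[
\P(\lambda_1^\ell<-x)\sim C_*\,\ell^d\,x^\theta e^{-\rho x^p}.
\]
\item Under Assumption \ref{ass:B}, Theorem \ref{thm3} holds with $a_L=t_L+b_L\log(C_*t_L^\theta)$.
\end{enumerate}
\end{theorem}

For the planar Landau Hamiltonian with white noise we thus obtain
\[
\lambda_1^L=-C_{\rm GN}\log L-\Big(\frac{3C_{\rm GN}}4-\frac1{4\pi}\Big)\log(C_{\rm GN}\log L)-\frac{C_{\rm GN}}2\,(\log C_*+Z_L),
\]
where $Z_L$ converges in law to a standard Gumbel variable.

\begin{remark}
For $A=0$, the two parts of Theorem \ref{thm3} are the two conjectures of \cite{HL23}, except that the centring proposed there has $t_L^{d/2}$ in place of $C_*t_L^\theta$. That centring is off by a diverging multiple of $b_L$, since $\theta\ne d/2$. (For $d=2$, the isoperimetric inequality applied to $Q^2$ gives $\rho>2\pi$; numerically $\theta\approx0.569$.) Asymptotics of the type in Theorem \ref{thm4} were predicted for the density of states by the instanton calculations of Cardy \cite{Car78} and Br\'ezin and Parisi \cite{BP80}.
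\end{remark}

Our last result answers the question of \cite{Hsu25}.

\begin{theorem}\label{thm5}
Let $d=2$, $\sigma\in\R$, and let $\zeta$ be a white noise independent of $\xi$. There are smooth potentials $A_\eps$ with $\curl A_\eps=\sigma\zeta^\eps$ such that $(i\nabla+A_\eps)^2+\xi^\eps+(1-\sigma^2)c_\eps$ converges as in Theorem \ref{thm1}. The limit satisfies $\lambda_n^L\sim-C_{\rm GN}\log L$ almost surely for every $n$, and the conclusions of Theorem \ref{thm3} hold under the joint law of $(\xi,\zeta)$.
\end{theorem}

Let us describe the proofs. After rescaling, the noise is small, and there is an approximate ground state $\psi$ close to $1$. The substitution $u=\psi v$ removes the noise from the quadratic form, whatever $A$ is. This is a variant of the exponential transformation of \cite{HL15}, which was applied to forms in \cite{GUZ20,MvZ25}. Gaussian isoperimetry then gives the tail of the lowest eigenvalue at the logarithmic scale, uniformly in $A$.

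The main observation behind Theorem \ref{thm3} is that this crude estimate suffices. The lowest eigenvalue is a concave function of $\xi$, so Ehrhard's inequality allows us to differentiate its logarithmic tail asymptotics. (See \cite{Che26} for a recent use of this inequality for Gaussian maxima.) We combine this with a reduction to independent cells, as in \cite{BK16,CLvZ25}. Theorem \ref{thm4} is proved by a Laplace method around the translates of $-Q^2$. The translations are handled by the change of measure of Siegmund and Yakir \cite{SY00}, and the remainder by Cauchy estimates in a complex coupling constant.

Sections \ref{sec:con} to \ref{sec:mag} prove Theorems \ref{thm1} to \ref{thm5} in turn. Section \ref{sec:open} lists what remains open.

\subsubsection*{Notations and quoted results}
We write $D_A=i\nabla+A$, $f_z=f(\cdot-z)$, and $\Lambda_n(U)$ for \emph{minus} the $n$-th eigenvalue of $H$ on $U$. We let $\Phi$ be the standard normal distribution function and $\bar\Phi=1-\Phi$. White noise is realised on the Hilbert space $\Omega$ dual to the norm $\|f\|_*=\|(1+|x|^2-\Delta)^2f\|_2$. The function $Q$ is strictly radially decreasing, and it is $O(e^{-|x|})$ together with all its derivatives. We use the following classical facts.
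\begin{itemize}
\item[(Q1)] \cite{Lio84,Kwo89} One has $\|\nabla f\|_2^2+\|f\|_2^2\ge m\|f\|_4^2$. Every non-negative optimising sequence with $\|f\|_2=1$ converges in $H^1$, after translations, to $Q/\|Q\|_2$.
\item[(Q2)] \cite{Wei85,Kwo89} The operator $-\Delta+1-3Q^2$ has exactly one negative eigenvalue, and its kernel is spanned by the $\partial_jQ$. By the Birman--Schwinger principle, $\cK$ has the spectrum described above, with eigenfunctions $Q^2$ for $\mu_0$ and $\partial_j(Q^2)$ for $\mu_1,\dots,\mu_d$.
\item[(G1)] (Isoperimetric and shift inequalities; see \cite{Bog98}.) Let $\cG\subset\Omega$ be compact with $\P(\cG)\ge\frac12$, and let $r(\xi)=\min\{\|h\|_2:\xi-h\in\cG\}$. Then $\P(r>x)\le\bar\Phi(x)\le e^{-x^2/2}$ for $x\ge0$, and $\P(\cG+h)\ge\bar\Phi(\|h\|_2)$ for $h\in L^2$.
\item[(G2)] (Ehrhard's inequality \cite{Ehr83,Bog98}.) If $f:\Omega\to\R$ is convex and continuous, then $t\mapsto\Phi^{-1}(\P(f\le t))$ is concave.
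\end{itemize}

\section{Construction of $H$ on a bounded open set}\label{sec:con}

\subsection{Construction of $\psi$}
Fix a smooth $\chi_1:\R^d\to[0,1]$, equal to $1$ on $B_2$ and supported in $B_3$. For $R\ge1$, $\eps\in(0,1]$ and $s\in\mathbb C$, let $\chi=\chi_1(\cdot/R)$ and
\[
V_s^\eps=s\chi\xi^\eps+s^2\chi^2c_\eps+s^4\chi^4c'_\eps .
\]

\begin{proposition}\label{prop:psi}
There are measurable functions $N_\eps\ge1$ on $\Omega$, depending on $R$, with $\sup_\eps\E N_\eps^q\le C_qR^d$ for all $q\ge1$, such that the following hold.
\begin{enumerate}
\item $|\xi(f_z)|\le N_\eps\|f\|_*$ for all $z\in B_R$ and all $f$.
\item If $|s|N_\eps\le1$, there is $\psi\in1+C_c^\infty(\R^d)$, real if $s$ is real, with
\[
\|\psi-1\|_\infty+\|(-\Delta+V_s^\eps)\psi\|_\infty\le|s|N_\eps/8 .
\]
\item As $\eps\to0$, $N_\eps$ converges in probability to some $N_0$. On $\{|s|N_0<1\}$, both $\psi$ and $(-\Delta+V_s^\eps)\psi$ converge uniformly, in probability.
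\end{enumerate}
\end{proposition}

\begin{proof}
We use finitely many stationary objects built from $\xi^\eps$. They converge locally in probability, and their norms on a unit cube have all moments bounded uniformly in $\eps$. Let $M_\eps$ be the sum of $\sup_{z\in B_R}\|\xi(z+\cdot)\|_\Omega$ and of their norms on a neighbourhood of $B_{3R}$ of fixed width. We take $N_\eps=C(1+M_\eps)^k$ with $C$ and $k$ large. Item 1 is then clear, and the moment bound follows by summing over unit cubes. Item 3 will follow from the continuity of the fixed points below in these objects.

\emph{Dimension two.} Let $G$ be radial, compactly supported, smooth away from $0$, and equal to $-\frac1{2\pi}\log|x|$ near $0$. Then $-\Delta G=\delta_0+F$ with $F\in C_c^\infty$. The objects are
\[
w=G*\xi^\eps\in C^{3/4},\qquad F*\xi^\eps\in L^\infty,\qquad|\nabla w|^2-c_\eps\in C^{-1/4};
\]
they have the required properties by \cite{HL15}. For $\psi=e^{-s\chi w}\phi$ we have $(-\Delta+V_s^\eps)\psi=e^{-s\chi w}(-\Delta+\mathcal P)\phi$, where
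\[
\mathcal P\phi=2s\nabla(\chi w)\cdot\nabla\phi+s\big(\Delta(\chi w)+\chi\xi^\eps\big)\phi-s^2\big(|\nabla(\chi w)|^2-\chi^2c_\eps\big)\phi .
\]
The term $\chi\xi^\eps$ cancels against the singular part of $\chi\Delta w$. Hence $\mathcal P:C^{3/2}\to C^{-1/4}$ has norm at most $C|s|(1+M_\eps)^2$. By Schauder's estimate, $\phi=1-G*\mathcal P\phi$ is solved in $C^{3/2}$ by a Neumann series. The solution is smooth and satisfies $(-\Delta+\mathcal P)\phi=-F*\mathcal P\phi$. This gives item 2.

\emph{Dimension three.} The object is the renormalised model $(\Pi,\Gamma)$ of \cite{Lab19}; see also \cite{HL18}. It is built from a compactly supported kernel $G$ with $(1-\Delta)G=\delta_0+F$, $F\in C_c^\infty$. The noise symbol $\Xi$ has homogeneity slightly below $-3/2$. The function-like symbols of homogeneity less than $7/4$ are
\[
\un,\quad\tau_1=\cI(\Xi),\quad\tau_2=\cI(\Xi\tau_1),\quad\tau_3=\cI(\Xi\tau_2),\quad X_j,\quad\cI(X_j\Xi),
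\]
and we adjoin products with polynomials, on which the model acts in the obvious way. The renormalisation is such that $(\Pi_x(\Xi\tau))(x)$ equals $\xi^\eps(x)$, $-\tilde c_\eps$, $-\tilde c'_\eps$ for $\tau=\un,\tau_1,\tau_3$ respectively, and vanishes for the other symbols. Here $\tilde c_\eps-c_\eps$ and $\tilde c'_\eps-c'_\eps$ converge as $\eps\to0$.

Let $\mathbf G$ be the abstract convolution with $G$, and $\mathbf R$ the reconstruction operator. By the multiplication and Schauder theorems \cite[Theorems 4.7 and 5.12]{Hai14}, the linear map $\Psi\mapsto\mathbf G(\chi\Psi\Xi)$ is bounded on function-like modelled distributions of order $7/4$, with norm polynomial in $M_\eps$. The bound is uniform in $R$, since all these estimates are local. So $\Psi=\un-s\mathbf G(\chi\Psi\Xi)$ is solved by a Neumann series.

Put $\psi=\mathbf R\Psi$ and $f=\mathbf R(s\chi\Psi\Xi)$. The equation shows that the coefficient of $\tau_j$ in $\Psi$ is $(-s\chi)^j\psi$. Therefore
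\[
f=(s\chi\xi^\eps+s^2\chi^2\tilde c_\eps+s^4\chi^4\tilde c'_\eps)\psi,\qquad\psi=1-G*f,\qquad-\Delta\psi+f=1-\psi-F*f .
\]
By the reconstruction theorem, $\|f\|_{C^{-7/4}}$ is at most $|s|$ times a polynomial in $M_\eps$. Item 2 follows.
\end{proof}

\subsection{Rescaling and proof of Theorem \ref{thm1}}
For $\beta>0$ and $U\subset B_R$, let $\cE$ be the Dirichlet quadratic form of $D_A^2+V_\beta^\eps$ on $U$, and let $\Lambda_n^{\beta,\eps}(U)$ be minus its eigenvalues. Let $H^1_A(U)$ be the closure of $C_c^\infty(U)$ for the norm $\|D_Av\|_2+\|v\|_2$. If $\beta N_\eps\le1$, an integration by parts gives
\begin{equation}\label{eq:gs}
\cE(\psi v)=\int\psi^2|D_Av|^2+\int y|v|^2,\qquad y=\psi(-\Delta+V_\beta^\eps)\psi,\quad v\in H_A^1(U).
\end{equation}

Given $t\ge1$, we always set $\beta=t^{-p/2}$. Then $t^{-1}\xi(\cdot/\sqrt t)=\beta\tilde\xi$ for a white noise $\tilde\xi$. Dilation by $\sqrt t$ turns $t^{-1}H_\eps$ on $U$ into the operator just defined on $\sqrt t\,U$, with noise $\tilde\xi$, magnetic potential $t^{-1/2}A(\cdot/\sqrt t)$ and parameter $\eps\sqrt t$, plus a constant. Since $t\beta^2c_{\eps\sqrt t}=\langle\varrho_\eps,(t-\Delta)^{-1}\varrho_\eps\rangle$, this constant tends to $\tau(t)/t$ as $\eps\to0$, where
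\begin{equation}\label{eq:tau}
\tau(t)=\frac{\log t}{4\pi}\quad(d=2),\qquad\tau(t)=\frac{\sqrt t-1}{4\pi}+\frac{c'}2\log t\quad(d=3).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $U\subset B_\ell$, and rescale with $R=\ell\sqrt t$. By the moment bound, $\P(\beta N_0<1)\to1$ as $t\to\infty$, so it suffices to argue on this event. There, by \eqref{eq:gs}, the forms $v\mapsto\cE(\psi v)+\|\psi v\|_2^2$ are uniformly coercive on $H_A^1$ and converge in norm. If $T_\eps:H^1_A\to(H^1_A)^*$ are the associated operators, the resolvents $\psi T_\eps^{-1}\psi$ converge in norm. The limit is the resolvent of the closed form \eqref{eq:gs} with the limiting $\psi$ and $y$, on the domain $\psi H_A^1$.

It remains to see that $H_A^1$ embeds compactly in $L^2$. A bounded subset of $H_A^1$ is bounded in $L^4$, by the diamagnetic inequality $|\nabla|v||\le|D_Av|$. It is also bounded in $W_0^{1,1}$. Hence it is precompact in $L^1$, and so in $L^2$.
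\end{proof}

Since $\psi$ and $y$ depend only on $\ell$ and $t$, which can be taken to be integers, $H$ is defined for all $U$ and $A$ outside a single null set. We record that, with the rescaled data on the right,
\begin{equation}\label{eq:scale}
\Lambda_n(U)=\lim_{\eps\to0}t\,\Lambda_n^{\beta,\eps}(\sqrt t\,U)-\tau(t)\quad\text{in probability.}
\end{equation}

\begin{lemma}\label{lem:boxes}
Let $U_j$ be finitely many open subsets of $U$, and let $M_n$ be the $n$-th largest of the numbers $\Lambda_k(U_j)$, over all $j$ and $k$.
\begin{enumerate}
\item If the $U_j$ are disjoint, then $\Lambda_n(U)\ge M_n$, and the spectra on the $U_j$ are independent.
\item Let $\eta_j$ be Lipschitz, with $\sum\eta_j^2=1$ on $U$ and $U\cap\operatorname{supp}\eta_j\subset U_j$. Then $\Lambda_n(U)\le M_n+\|\sum|\nabla\eta_j|^2\|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\eps>0$, the inequalities follow from the min-max principle and the IMS formula $\sum\cE(\eta_ju)=\cE(u)+\int\sum|\nabla\eta_j|^2|u|^2$. They pass to the limit. By the density of $C_c^\infty$ in $H_A^1$, $\Lambda_n(U_j)$ is the supremum of $\Lambda_n(U')$ over $U'\Subset U_j$. It is therefore a function of $\xi|_{U_j}$.
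\end{proof}

Let $\cC_\ell$ be the family of non-empty sets $B_{z,\ell}\cap B_L$, $z\in\frac\ell2\mathbb Z^d$. It has a partition $(\eta_z)$ as in item 2 with $\sum|\nabla\eta_z|^2\le C\ell^{-2}$. In particular,
\begin{equation}\label{eq:cover}
\Lambda_1(B_L)\le\max_{U\in\cC_\ell}\Lambda_1(U)+C\ell^{-2}.
\end{equation}

\section{Asymptotics of $\lambda_n^L$ as $L\to\infty$}\label{sec:first}

For a non-empty bounded open set $U$, define
\[
g_U(t)=\Phi^{-1}\big(\P(\Lambda_1(U)\le t)\big),\qquad
m_U(t)=\inf_{0\ne v\in C_c^\infty(U)}\frac{\|D_Av\|_2^2+t\|v\|_2^2}{\|v\|_4^2}.
\]
Note that $m_U(t)$ is non-decreasing and $m_U(t)/t$ is non-increasing. Theorem \ref{thm2} follows from the next two statements.

\begin{proposition}\label{prop:tail}
Fix $K$. As $t\to\infty$, uniformly over $A\in L^2_{\rm loc}$ and over $U$ of diameter at most $t^K$,
\[
g_U(t)=(1+o(1))\,m_U(t),\qquad\P(\Lambda_2(U)>t)\le e^{-(\frac43\rho-o(1))t^p}.
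\]
Moreover, $g_U$ is concave on the interval where it is finite.
\end{proposition}

\begin{lemma}\label{lem:det}
One has $mt^{p/2}\le m_U(t)\le m(t+E_A(U))^{p/2}$. For each $\eta>0$ there is $\eta'>0$, independent of $A$, $U$ and $t$, such that $E_A(U)\ge\eta t$ implies $m_U(t)\ge(1+\eta')mt^{p/2}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm2} assuming Proposition \ref{prop:tail} and Lemma \ref{lem:det}]
Recall that $e^{-\rho t_L^p}=L^{-d}$, and fix $\delta\in(0,\frac12)$. For any $A$, \eqref{eq:cover} with $\ell=1$ gives
\[
\P\big(\Lambda_1(B_L)>(1+\delta)t_L\big)\le L^{d-d(1+\delta)^p+o(1)}.
\]

Suppose that Assumption \ref{ass:A} holds, and let $\eta<1$. Then $B_L$ contains at least $cL^{d-\eta}$ disjoint unit boxes $U$ with $E_A(U)\le\eta t_L$. Independently, each has $\Lambda_1(U)>(1-\delta)t_L$ with probability at least $L^{-d(1-\delta+\eta)^p-o(1)}$. For small $\eta$, the expected number of successes is at least a positive power of $L$. By Chebyshev's inequality and Lemma \ref{lem:boxes},
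\[
\P\big(\Lambda_n(B_L)\le(1-\delta)t_L\big)\le L^{-c}.
\]
The Borel--Cantelli lemma along $L=2^k$ and monotonicity in $L$ give item 3, which implies item 2.

Suppose now that the assumption fails for some $\eta\in(0,1)$, along a sequence of $L$. If $U\in\cC_{1/2}$ and $E_A(U)\le\eta t_L$, then $E_A(B_{z,1})\le\eta t_L$ for all $z\in U$. So there are at most $CL^{d-\eta}$ such sets. The others satisfy $m_U((1-\delta)t_L)\ge(1-\delta)(1+\eta')mt_L^{p/2}$. Hence
\[
\P\big(\Lambda_1(B_L)>(1-\delta)t_L\big)\le L^{d-\eta-d(1-\delta)^p+o(1)}+L^{d-d(1-\delta)^2(1+\eta')^2+o(1)}.
\]
This tends to $0$ if $\delta$ is small, so item 2 fails.
\end{proof}

\subsection{Deterministic bounds}

\begin{proof}[Proof of Lemma \ref{lem:det}]
The lower bound follows from the diamagnetic inequality, (Q1) and scaling.

For the upper bound, take $f\in C_c^\infty(U)$ with $\|f\|_2=1$. By scaling we may assume $t+\|D_Af\|_2^2=1$, and we must show $m_U(t)\le m$. We average over the test functions $fQ_z$. The cross term vanishes because $\int Q\nabla Q=0$, so
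\[
\int\big(\|D_A(fQ_z)\|_2^2+t\|fQ_z\|_2^2\big)\,dz=\|\nabla Q\|_2^2+\|Q\|_2^2=m^2 .
\]
By Cauchy--Schwarz, $m\|fQ_z\|_4^2\ge\int|f|^2Q_z^4$, whence $\int\|fQ_z\|_4^2\,dz\ge m$. Thus $m_U(t)\le m$.

For the last claim, let $t=1$ and consider a sequence $(A,U,v)$ with $\|v\|_2=1$ whose quotients tend to $m$. By (Q1), after translations, $|v|\to Q/\|Q\|_2$ in $H^1$. Also, the non-negative function $|D_Av|^2-|\nabla|v||^2$ tends to $0$ in $L^1$. For real $\phi\in C_c^\infty(\R^d)$,
\[
|D_A(\phi v)|^2=|\nabla(\phi|v|)|^2+\phi^2\big(|D_Av|^2-|\nabla|v||^2\big).
\]
Hence $\limsup E_A(U)\le\|\nabla(\phi Q)\|_2^2/\|\phi Q\|_2^2$. The infimum of the right-hand side over $\phi$ is $0$.
\end{proof}

\subsection{Proof of the tail bound}\label{sec:tail}
After translation and rescaling, $U\subset B_R$ with $R$ at most a fixed power of $1/\beta$. By the moment bound, for small $\beta$ and every $\eps$ there is a compact set
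\[
\cG\subset\{N_\eps\le\beta^{-1/4}\},\qquad\P(\cG)\ge\tfrac12 .
\]
Let $r$ be as in (G1). Suppose that $\xi=\xi_0+h$ with $\xi_0\in\cG$ and $h\in L^2$, and let $\psi$ be associated with $\xi_0$ and $s=\beta$. Then $\psi=1+O(\beta^{3/4})$, and \eqref{eq:gs} gives, for $x\in[\frac12,2]$,
\begin{equation}\label{eq:key}
\cE(\psi v)+x\|\psi v\|_2^2=\big(1+O(\beta^{3/4})\big)\big(\|D_Av\|_2^2+x\|v\|_2^2\big)+\beta\int\psi^2h^\eps|v|^2 .
\end{equation}
The implicit constants are universal, and $\|h^\eps\|_2\le\|h\|_2$.

\begin{proof}[Proof of Proposition \ref{prop:tail}]
If $\Lambda_1^{\beta,\eps}(U)>x$, then \eqref{eq:key} is negative for some $v$. By Cauchy--Schwarz, $\beta r>(1-C\beta^{3/4})m_U(x)$. So (G1) gives
\begin{equation}\label{eq:up1}
\P\big(\Lambda_1^{\beta,\eps}(U)>x\big)\le\bar\Phi\big((1-C\beta^{3/4})m_U(x)/\beta\big).
\end{equation}

Conversely, let $v\in C_c^\infty(U)$ have quotient $\mu$ in the definition of $m_U(x)$, and take
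\[
\beta h=-(1+C\beta^{3/4})\,\mu\,|v|^2/\|v\|_4^2 .
\]
If $C$ is large and $\eps$ is small, \eqref{eq:key} is negative for every $\xi\in\cG+h$. Hence
\begin{equation}\label{eq:low}
\P\big(\Lambda_1^{\beta,\eps}(U)>x\big)\ge\bar\Phi\big((1+C\beta^{3/4})\mu/\beta\big).
\end{equation}

Next suppose $\Lambda_2^{\beta,\eps}(U)>x$. Put $f=\beta|h^\eps|$ and $m'=(1-C\beta^{3/4})mx^{p/2}$. By \eqref{eq:key}, $m'\|v\|_4^2\le\int f|v|^2$ for all $v$ in a complex two-dimensional space. Choose a basis $v_1,v_2$ of this space which is orthonormal in $L^2(f\,dx)$. The average of $|z_1v_1+z_2v_2|^4$ over the unit sphere of $\mathbb C^2$ is $\frac13(|v_1|^2+|v_2|^2)^2$. Therefore $\||v_1|^2+|v_2|^2\|_2\le\sqrt3/m'$, and
\[
2=\int f\,(|v_1|^2+|v_2|^2)\le\sqrt3\,\beta\|h\|_2/m'.
\]
By (G1),
\begin{equation}\label{eq:up2}
\P\big(\Lambda_2^{\beta,\eps}(U)>x\big)\le\exp\big(-(\tfrac43\rho-o(1))x^p/\beta^2\big).
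\end{equation}

Now let $\eps\to0$ and use \eqref{eq:scale}. Since $\tau(t)=o(t)$, the relevant levels are $x=1+o(1)$, for which $m_U(x)=(1+o(1))m_U(1)$ uniformly. This proves the two estimates.

Finally, $\Lambda_1^{\beta,\eps}(U)$ is a continuous function of $\xi$ and a supremum of affine functions. So (G2) applies to it. Concavity passes to the limit at continuity points of the law, and then everywhere by right-continuity.
\end{proof}

We also need the case of near equality.

\begin{lemma}\label{lem:shape}
In the above setting, let $\beta,\eps\to0$, and suppose that $\beta\|h\|_2\le m+o(1)$ and $\Lambda_1^{\beta,\eps}(U)\ge1-o(1)$. Let $u$ be a normalised ground state. Then there is $z\in B_R$ with
\[
\big\||u|-Q_z/\|Q\|_2\big\|_2\to0,\qquad\|\beta h+Q_z^2\|_2\to0,\qquad\operatorname{dist}(z,\partial B_R)\to\infty.
\]
\end{lemma}

\begin{proof}
For $v=u/\psi$, \eqref{eq:key} gives
\[
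\|\nabla|v|\|_2^2+\|v\|_2^2\le\langle-\beta h^\eps,|v|^2\rangle+o(1)\|v\|_4^2\le(m+o(1))\|v\|_4^2 .
\]
By (Q1), $|v|-Q_z/\|Q\|_2\to0$ in $H^1$ for some $z$. This gives the first claim, and also the third, since $v$ vanishes outside $B_R$. The display then gives $\langle-\beta h,Q_z^2\rangle\to m^2$. As $\|Q_z^2\|_2=m$ and $\beta\|h\|_2\le m+o(1)$, the second claim follows.
\end{proof}

\section{Fluctuations and eigenfunctions}\label{sec:poisson}

\subsection{Regularity of the tail}

\begin{lemma}\label{lem:reg}
Let $t=t(L)\sim t_L$. Uniformly over $U$ of diameter at most $(\log L)^3$, and locally uniformly in $x\in\R$,
\[
\P(\Lambda_1(U)>t+xb_L)=(1+o(1))\,e^{-x}\,\P(\Lambda_1(U)>t)+O(L^{-d}).
\]
\end{lemma}

\begin{proof}
Exchanging the two levels if necessary, assume $x>0$. We may assume $\P(\Lambda_1(U)>t)\ge L^{-d}$, so that $g_U(t)\le\sqrt{2d\log L}=mt_L^{p/2}$.

By Proposition \ref{prop:tail} and Lemma \ref{lem:det}, the function $g(y)=g_U(yt_L)/(mt_L^{p/2})$ is concave and at least $y^{p/2}-o(1)$ in a fixed neighbourhood of $1$. Also $g(y_0)\le1$, where $y_0=t/t_L\to1$. Fix a small $\delta>0$. Since $b_L=o(t_L)$, the slope of the chord of $g$ over $[y_0,y_0+xb_L/t_L]$ lies between the slopes over $[y_0,y_0+\delta]$ and $[y_0-\delta,y_0]$. It therefore lies between
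\[
\frac{(1+\delta)^{p/2}-1}\delta-o(1)\quad\text{and}\quad\frac{1-(1-\delta)^{p/2}}\delta+o(1).
\]
Letting $\delta\to0$, we see that it tends to $p/2$. Consequently
\[
\tfrac12g_U(t+xb_L)^2-\tfrac12g_U(t)^2=(1+o(1))\,\tfrac p2m^2t_L^{p-1}b_L\,x=x+o(1).
\]
We conclude by $\bar\Phi(g)\sim e^{-g^2/2}/(g\sqrt{2\pi})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

\emph{Step 1: choice of the cells.} As $A$ is not stationary, we must cut $B_L$ along hyperplanes which avoid the likely positions of the eigenfunctions. Let $J=\lfloor\log L\rfloor$, and let $\omega=CJ^{-2}=o(b_L)$ be the error in \eqref{eq:cover} for $\cC_J$. Put
\[
\mu(t)=\sum_{U\in\cC_J}\P(\Lambda_1(U)>t),\qquad t^*=\inf\{t:\mu(t)\le\tfrac12\}.
\]
For $\delta>0$, we have $\mu((1+\delta)t_L)\to0$ by Proposition \ref{prop:tail}, and $\mu((1-\delta)t_L)\ge1-o(1)$ by \eqref{eq:cover} and Theorem \ref{thm2}. So $t^*\sim t_L$. Since $\cC_J$ has $o(L^d)$ members, Lemma \ref{lem:reg} can be summed over it. As $\mu(t^*)\le\frac12<\mu(t^*-xb_L)$ for all $x>0$, it shows that $\mu(t^*)\to\frac12$.

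For $0\le j<J$, let $\Sigma_j$ be the set of points with some coordinate in $jJ+J^2\mathbb Z$. A member of $\cC_J$ meets at most $d$ of these sets. We can therefore fix $j$ so that the family $\cC'$ of members meeting $\Sigma_j$ contributes at most $d/J$ to $\mu(t^*)$. By Lemma \ref{lem:reg},
\begin{equation}\label{eq:corr}
\sum_{U\in\cC'}\P(\Lambda_1(U)>t^*+xb_L)\to0\quad\text{for every }x\in\R.
\end{equation}
The cells $U_k$ are the connected components of $B_L\setminus\Sigma_j$.

\emph{Step 2: the centring.} Let $\nu(t)=\sum_k\P(\Lambda_1(U_k)>t)$. We claim that $\nu(t^*)$ is bounded away from $0$ and $\infty$.

The family $\cC_J\setminus\cC'$ is a union of $2^d$ families of disjoint sets, and one of these contributes at least $2^{-d-2}$ to $\mu(t^*)$. By independence, with probability bounded below, one of its members has $\Lambda_1>t^*$. Then so does the cell containing it. This gives the lower bound. In the other direction, Lemma \ref{lem:boxes} applied in each cell gives $\nu(t^*+\omega)\le2^d\mu(t^*)$, and Lemma \ref{lem:reg} gives the upper bound.

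Set $a_L=t^*+b_L\log\nu(t^*)$. By Lemma \ref{lem:reg}, $\nu(a_L-xb_L)\to e^x$ for every $x$.

\emph{Step 3: the eigenvalues.} Let $M_1\ge M_2\ge\cdots$ be the numbers $\Lambda_1(U_k)$ in decreasing order. The $\Lambda_1(U_k)$ are independent, and $\max_k\P(\Lambda_1(U_k)>a_L-xb_L)\to0$. By the Poisson limit theorem for null arrays, $((a_L-M_n)/b_L)_n$ converges to the ordered Poisson process of intensity $e^xdx$. Moreover, since $\frac43(\frac45)^p>1$, Proposition \ref{prop:tail} gives
\begin{equation}\label{eq:second}
\sum_k\P\big(\Lambda_2(U_k)>\tfrac45t_L\big)\to0.
\end{equation}

Take the partition $(\eta_z)$ of $\cC_J$. For each $k$, merge the functions whose sets lie in $U_k$ into the single function $(\sum\eta_z^2)^{1/2}$. This does not increase the sum of the squared gradients. Apply Lemma \ref{lem:boxes} to the cells and the members of $\cC'$. By \eqref{eq:corr} and \eqref{eq:second}, for each $n$, with probability tending to one,
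\begin{equation}\label{eq:sand}
M_n\le\Lambda_n(B_L)\le M_n+\omega.
\end{equation}
This proves item 1.

\emph{Step 4: the eigenfunctions.} Let $u_j$ be the ground state of the cell realising $M_j$. These functions are orthonormal and lie in the form domain on $B_L$. The numbers $w_k=\sum_{j\le n}|\langle u_j,\varphi_k^L\rangle|^2$ lie in $[0,1]$ and sum to $n$. So, by \eqref{eq:sand},
\[
(\lambda_{n+1}^L-\lambda_n^L)\sum_{k>n}w_k\le\sum_k\lambda_k^Lw_k-\sum_{k\le n}\lambda_k^L\le n\omega.
\]
By item 1, $\omega/(\lambda_{n+1}^L-\lambda_n^L)\to0$ in probability. Hence the projections onto the spans of $(u_j)_{j\le n}$ and $(\varphi^L_j)_{j\le n}$ differ by $o(1)$. Using this for $n$ and $n-1$ gives $\||\varphi_n^L|-|u_n|\|_2\to0$.

Now rescale with $t=t_L$. Take $\eps=\eps(L)\to0$ so small that, with probability tending to one, the relevant eigenvalues and ground states of the cells are within $o(1)$ of their regularised versions. This is possible because these eigenvalues are simple by \eqref{eq:second}. For each cell, $\P(\beta r>m)\le e^{-m^2/(2\beta^2)}=L^{-d}$. So, with probability tending to one, $\beta r\le m$ in all cells. Lemma \ref{lem:shape} then applies to $u_n$ and gives the limit of $|\varphi_n^L|$. It also gives the limit of the noise, because $\|\beta\xi_0(z+\cdot)\|_\Omega\le\beta^{3/4}$ by Proposition \ref{prop:psi}.

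Finally let $A=0$, and let $\varphi$ be the rescaled regularised eigenfunction on $B_L$. We may assume $\beta r\le m$ in every member of $\cC_J$. There $v=\varphi/\psi$ solves $\dv(\psi^2\nabla v)=Wv$, with $W$ bounded in $L^2+L^\infty$. As $2>d/2$, the De Giorgi--Nash--Moser estimates apply, in the interior and at the Dirichlet boundary. They give
\[
|\varphi(x)-\varphi(y)|\le C(|x-y|^c+\beta^{3/4})\quad\text{for }|x-y|\le1.
\]
This bound passes to the limit $\eps\to0$ and upgrades the $L^2$ convergence to uniform convergence. Since $Q$ has a strict maximum at $0$, every maximum point of $|\varphi_n^L|$ is within $o(t_L^{-1/2})$ of $x_n$.\qed

\section{The exact tail and the centring}\label{sec:exact}

\begin{proposition}\label{prop:exact}
Let $A=0$ and $\kappa>0$. As $\beta\to0$, uniformly over $\beta^{-\kappa}\le R\le\beta^{-1/\kappa}$, $\eps\le e^{-1/\beta}$ and $|\vartheta|\le\beta^3$, the event $\cA=\{\Lambda_1^{\beta,\eps}(B_R)>1+\vartheta\}$ satisfies
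\[
\P(\cA)\sim C_0R^d\beta^{1-d}e^{-\rho/\beta^2}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm4} assuming Proposition \ref{prop:exact}]
Take $\vartheta=\pm\beta^3$ and let $\eps\to0$. By \eqref{eq:scale},
\[
\P\big(\Lambda_1(B_\ell)>t-\tau(t)\big)\sim C_0\,\ell^d\,t^{d/2+p(d-1)/2}e^{-\rho t^p}.
\]
Put $x=t-\tau(t)$. By \eqref{eq:tau}, $t=x+\frac{\log x}{4\pi}+o(1)$ if $d=2$, and $\sqrt t=\sqrt x+\frac1{8\pi}+o(1)$ if $d=3$. This gives item 1.

Let $\bar a_L=t_L+b_L\log(C_*t_L^\theta)$, and write $\Lambda^0_1$ for $\Lambda_1$ at $A=0$. For $A=0$, all but a negligible fraction of the cells of Section \ref{sec:poisson} are cubes of side $J^2$, and the others are smaller. Item 1 thus gives $\nu(\bar a_L)\to1$, so that $\P(\Lambda_1^0(B_L)\le\bar a_L)\to e^{-1}$.

Now let $A$ satisfy Assumption \ref{ass:B}. It then satisfies Assumption \ref{ass:A}, since $\ell_L^{-2}+b_L=o(t_L)$. For real $u$ one has $|D_A(e^{i\phi}u)|^2=|\nabla u|^2+|A-\nabla\phi|^2u^2$. Together with the diamagnetic inequality, this gives
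\[
\Lambda_1^0(U)-\|A-\nabla\phi\|_{L^\infty(U)}^2\le\Lambda_1(U)\le\Lambda_1^0(U).
\]
The right inequality gives $\liminf\P(\Lambda_1(B_L)\le\bar a_L)\ge e^{-1}$.

Fix $\eta>0$. Averaging over the translates of a grid, we find $(1-o(1))(L/\ell_L)^d$ disjoint boxes of side $\ell_L$ in $B_L$ on which $\Lambda_1\ge\Lambda_1^0-\eta b_L$. By independence and item 1,
\[
\limsup\P(\Lambda_1(B_L)\le\bar a_L)\le\exp(-e^{-\eta}).
\]
So this probability tends to $e^{-1}$, and Theorem \ref{thm3} forces $a_L=\bar a_L+o(b_L)$.
\end{proof}

For the rest of the section we work under the hypotheses of Proposition \ref{prop:exact}, with $\cG$ and $r$ as in Section \ref{sec:tail}. Put
\[
a=\frac m\beta,\qquad k=\frac{Q^2}m,\qquad X(z)=-\xi(k_z),\qquad\Gamma(z)=\langle k,k_z\rangle,\qquad N=\beta^{-1/4}+r(\xi).
\]
Then $\Gamma(z)=1-\gamma|z|^2/2+O(|z|^3)$ and $1-\Gamma(z)\ge c\min(|z|,1)^2$. By Proposition \ref{prop:psi},
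\begin{equation}\label{eq:lin}
|\xi(f_z)|\le N\|f\|_*\quad\text{for }z\in B_R.
\end{equation}
In particular, $X$ and its first two derivatives are $O(N)$ on $B_R$.

\subsection{Intermediate properties}
The operator $\cL_z=-\Delta+1-Q_z^2$ is non-negative, and $0$ is a simple isolated eigenvalue with eigenfunction $Q_z$. Let $\cR_z$ be its reduced resolvent at $0$, and define
\[
W_z(\xi)=\langle\chi Q_z\xi^\eps,\cR_z(\chi Q_z\xi^\eps)\rangle-c_\eps\|\chi Q_z\|_2^2,\qquad Y_z=\frac{|\nabla X(z)|^2}{2\gamma}.
\]
Below, $\eta_0>0$ is a sufficiently small constant.

\begin{lemma}\label{lem:pert}
Let $\beta N\le\eta_0$ and $z\in B_R$. The bottom $\lambda$ of the spectrum of $\cL_z+V_\beta^\eps$ on $\R^d$ satisfies
\[
\beta^{-2}\|Q\|_2^2\,\lambda=-aX(z)-W_z+O(\beta N^3).
\]
If $z\in B_{R-\sqrt R}$, the same holds for the lowest Dirichlet eigenvalue on $B_R$.
\end{lemma}

\begin{proof}
Write $\xi=\xi_0+h$ with $\xi_0\in\cG$ and $\|h\|_2=r$. Let $c_0\in(0,\frac14)$ be smaller than the spectral gap of $\cL_z$, and let $E\in\mathbb C$ with $|E|=c_0$. For complex $s$ with $|s|N\le1$, take $\psi$ associated with $\xi_0$, and set $y=\psi(-\Delta+V_s^\eps(\xi_0))\psi$. Multiplication by $\psi$ is an automorphism of $H^1(\R^d)$. The bilinear form of $\cL_z+V_s^\eps-E$, evaluated at $(\psi v,\psi v')$, equals
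\[
\int\psi^2\Big(\nabla v\cdot\nabla v'+(1-Q_z^2-E+s\chi h^\eps)\,vv'\Big)+\int y\,vv'.
\]
This differs from the form of $\cL_z-E$ at $(v,v')$ by at most $C|s|N\|v\|_{H^1}\|v'\|_{H^1}$. Hence, for $|s|\le2\eta_0/N$, the circle $|E|=c_0$ lies in the resolvent set of $\cL_z+V_s^\eps$.

Now $V_s^\eps$ is a polynomial in $s$ with bounded coefficients. So the Riesz projection of the circle is analytic in $s$ and has rank one. The enclosed eigenvalue $\lambda(s)$ is analytic, with $|\lambda(s)|<c_0$. For real $s$ it is the bottom of the spectrum, since the bottom is continuous in $s$ and never equals $-c_0$. The Rayleigh--Schr\"odinger formulas for the first two Taylor coefficients, and Cauchy's estimate for the remainder, give
\[
\|Q\|_2^2\,\lambda(\beta)=\beta\int\chi\xi^\eps Q_z^2-\beta^2W_z+O(\beta^3N^3).
\]
By \eqref{eq:lin}, the integral equals $-mX(z)+O(N(\eps+e^{-cR}))$. This proves the first claim.

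For the second we use Agmon's argument. The same comparison of forms gives $-\Delta+V_\beta^\eps\ge-\frac14$. If $u$ is the normalised ground state and $f$ is bounded and Lipschitz, then
\[
\langle fu,(\cL_z+V_\beta^\eps-\lambda)fu\rangle=\int|\nabla f|^2u^2.
\]
Taking $f=e^{\min(|\cdot-z|,n)/2}$ yields $\frac14\|fu\|_2^2\le\|Q_zfu\|_2^2\le C$, uniformly in $n$. Next take for $f$ a cutoff supported in $B_R$, equal to $1$ on $B_{R-2}$. The identity then shows that the Dirichlet eigenvalue is $\lambda+O(e^{-c\sqrt R})$.
\end{proof}

\begin{lemma}\label{lem:S}
Let $\beta N\le\eta_0$ and $z\in B_{R-2}$. Then
\[
S_z:=\int_{B_R}e^{a(X(z')-X(z))-a^2(1-\Gamma(z'-z))}\,dz'=\Big(\frac{2\pi}{\gamma a^2}\Big)^{d/2}e^{Y_z+O(\beta N^3)}.
\]
\end{lemma}

\begin{proof}
Substitute $z'=z+y/a$. The exponent is at most $CN\min(|y|,a)-c\min(|y|,a)^2$. Choose $C'$ large, and then $\eta_0$ so small that $C'N\le a$. Since $N\ge\beta^{-1/4}$ and $R$ is polynomial in $1/\beta$, the region $|y|\ge C'N$ contributes $O(\beta)$ to the integral in $y$.

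For $|y|\le C'N$, the exponent is $\nabla X(z)\cdot y-\gamma|y|^2/2+O(\beta N^3)$. The resulting Gaussian is centred at a point of norm at most $C'N/2$. So this ball carries all but a fraction $O(\beta)$ of its mass, which is $(2\pi/\gamma)^{d/2}e^{Y_z}$.
\end{proof}

The field $\xi^\perp=\xi+X(z)k_z$ is independent of $X(z)$. It determines $Y_z$, because $\partial_jk\perp k$. Write $W^\perp=W_z(\xi^\perp)$.

\begin{lemma}\label{lem:gauss}
Uniformly in $z\in B_R$, one has $\E e^{W^\perp-Y_z}\to\cD$. Moreover, $\E e^{q(W^\perp-Y_z)}$ and $\E e^{c|W^\perp|}$ stay bounded for some $q>1$ and $c>0$.
\end{lemma}

\begin{proof}
Translate $z$ to $0$ and drop it from the notation; the translated $\chi$ equals $1$ on $B_R$. Let $\Pi$ be the orthogonal projection onto $k^\perp$, and $\Pi_1$ the one onto the span of the $\partial_jk$. Let $Mf=(\chi f)^\eps$ and $T=MQ\cR QM^*$. Then
\[
W^\perp=\langle\xi,\Pi T\Pi\xi\rangle-c_\eps\|\chi Q\|_2^2,\qquad Y=\tfrac12\langle\xi,\Pi_1\xi\rangle.
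\]
If $f\perp k$ and $\cK f=\mu f$, then $\cL(1-\Delta)^{-1}Qf=(1-\mu)Qf$. It follows that
\[
\Pi Q\cR Q\Pi=\cK(1-\cK)^{-1}\quad\text{on }k^\perp.
\]
In particular, $Q\cR Q$ is Hilbert--Schmidt and $Q\cR Q-\cK$ is trace class. Since $M$ and $M^*$ tend strongly to the identity, $T\to Q\cR Q$ in Hilbert--Schmidt norm, and $\tr(T-M\cK M^*)\to\tr(Q\cR Q-\cK)$.

Let $G_1$ be the kernel of $(1-\Delta)^{-1}$, and let $f=\chi Q$. Then
\[
\tr(M\cK M^*)-c_\eps\|f\|_2^2=-\frac12\int G_1(y)\,(\varrho_\eps*\varrho_\eps)(y)\,\|f-f_y\|_2^2\,dy=O(\eps^2c_\eps)\to0.
\]
Therefore
\[
\E W^\perp\to\tr(\Pi Q\cR Q\Pi-\cK)=-1+\sum_{j\ge1}\frac{\mu_j^2}{1-\mu_j}.
\]
Thus $W^\perp$ is a Gaussian quadratic polynomial with bounded mean and variance, which gives the bound on $\E e^{c|W^\perp|}$.

A Gaussian quadratic form with mean $\bar W$ and eigenvalues $\nu_j<\frac12$ has exponential moment $e^{\bar W}\prod e^{-\nu_j}(1-2\nu_j)^{-1/2}$. The product is continuous in the Hilbert--Schmidt norm. We apply this to $W^\perp-Y$. For $1\le j\le d$ we have $\mu_j/(1-\mu_j)=\frac12$, which is cancelled exactly by $Y$. So the non-zero limiting eigenvalues are $\nu_j=\mu_j/(1-\mu_j)$, $j>d$, and $\max\nu_j<\frac12$ by (Q2). The limiting mean is $-1-\frac d3+\sum_{j>d}\mu_j^2/(1-\mu_j)$. The formula gives the limit $\cD$, and the bound for $q$ close to $1$.
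\end{proof}

\subsection{Proof of Proposition \ref{prop:exact}}

\emph{Step 1: locating the well.} Let $S=\int_{B_R}e^{aX(z)}dz$, so that $S^{-1}e^{aX(z)}dz$ is a random probability measure on $B_R$. Fix a small $\eta\in(0,\eta_0/2)$, and set
\[
P_\eta=\int_{B_{R-2}}\E\Big[\frac{e^{aX(z)}}S\,;\ \cA,\ \beta r(\xi+ak_z)\le\eta\Big]dz .
\]
We claim that
\begin{equation}\label{eq:loc}
P_\eta\le\P(\cA)\le(1+o(1))P_\eta+e^{-(a+1)^2/2}.
\end{equation}
The first inequality is clear, and the last term bounds $\P(r>a+1)$.

On $\cA\cap\{r\le a+1\}$, Lemma \ref{lem:shape} gives $\xi=\xi_0+h$ with $\|\beta h+Q_{z_0}^2\|_2=o(1)$, for a point $z_0\in B_R$ far from the boundary. Hence $aX(z)=a^2(\Gamma(z-z_0)+o(1))$ uniformly on $B_R$. As $R$ is polynomial in $a$, the random measure gives mass $1-o(1)$ to any fixed ball around $z_0$. For $z$ in a small enough ball, $\beta r(\xi+ak_z)\le\|\beta h+Q_z^2\|_2\le\eta$. This proves \eqref{eq:loc}.

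\emph{Step 2: change of measure.} The Cameron--Martin formula reads $\E[e^{aX(z)}f(\xi)]=e^{a^2/2}\,\E f(\xi-ak_z)$. Also $S(\xi-ak_z)=e^{a^2+aX(z)}S_z$. Therefore
\begin{equation}\label{eq:CM}
P_\eta=e^{-a^2/2}\int_{B_{R-2}}I_z\,dz,\qquad I_z=\E\big[e^{-aX(z)}S_z^{-1};\ \xi-ak_z\in\cA,\ \beta r\le\eta\big].
\end{equation}
On $B_R$, the shift by $-ak_z$ adds $-(Q_z^2)^\eps=-Q_z^2+O(\beta^3)$ to the potential. So Lemma \ref{lem:pert} decides whether $\xi-ak_z\in\cA$. The condition $aX(z)+W_z>-C\beta N^3$ is necessary. If $z\in B_{R-\sqrt R}$, the condition $aX(z)+W_z>C\beta N^3$ is sufficient.

\emph{Step 3: integrating over the depth.} Put $x=aX(z)$ and $r_\perp=r(\xi^\perp)$, so that $|r-r_\perp|\le|X(z)|$. Let $\beta^{1/4}\le\eta$, and work on $\{\beta r\le\eta\}$. There
\[
X(z)^2\le CN|X(z)|\le C\eta|x|,\qquad\beta N^3\le C\eta(1+r^2).
\]
With $T$ the operator of the quadratic form $W_z$, we have $W_z-W^\perp=-X(z)\,(\xi+\xi^\perp)(Tk_z)$. Since $\cR_z$ is bounded on $H^4$, the norm $\|(Tk_z)(z+\cdot)\|_*$ is bounded. So \eqref{eq:lin} gives $|W_z-W^\perp|\le CN|X(z)|$. Altogether, with
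\[
y=x+W^\perp,\qquad\Theta=1+|W^\perp|+r_\perp^2,
\]
all the errors above are bounded by $\mathsf e=C\eta(|y|+\Theta)$.

The variable $x$ is independent of $\xi^\perp$ and has density $(2\pi a^2)^{-1/2}e^{-x^2/(2a^2)}$. Set $\tilde I_z=(2\pi)^{(d+1)/2}\gamma^{-d/2}a^{1-d}I_z$. By Lemma \ref{lem:S} and Step 2,
\[
\tilde I_z\le\E\Big[e^{W^\perp-Y_z}\int e^{-y+\mathsf e}\,\un_{\{y>-\mathsf e\}}\,dy\Big]\le\E e^{W^\perp-Y_z+C'\eta\Theta}.
\]
For $z\in B_{R-\sqrt R}$ we get in the same way
\[
\tilde I_z\ge\E\Big[e^{W^\perp-Y_z}\int e^{-y-\mathsf e}\,\un_{\{y>\mathsf e\}}\;e^{-x^2/(2a^2)}\,\un_{\{r_\perp+|x|/a\le\eta/\beta\}}\,dy\Big].
\]
By (G1) and Lemma \ref{lem:gauss}, $\E e^{c\Theta}$ is bounded for some $c>0$, and $e^{W^\perp-Y_z}$ is bounded in $L^q$. For fixed $y$, the last two factors of the integrand tend to $1$ in probability. Hence
\[
\tilde I_z\ge\E e^{W^\perp-Y_z-C'\eta\Theta}-o(1).
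\]
By H\"older's inequality, both bounds are $\cD+O(\eta)+o(1)$, uniformly in $z$. Insert this into \eqref{eq:CM} and \eqref{eq:loc}, and let $\beta\to0$ and then $\eta\to0$. Since $a^2/2=\rho/\beta^2$, the proposition follows.\qed

\section{White noise magnetic field}\label{sec:mag}

Let $d=2$, and let $G$, $F$, $w$ be as in the proof of Proposition \ref{prop:psi}. Put $\alpha=-\sigma\nabla^\perp G*\zeta^\eps$, so that $\dv\alpha=0$ and $\curl\alpha=\sigma(\zeta^\eps+F*\zeta^\eps)$. We define $A_\eps$ as $\alpha$ plus the potential of $-\sigma F*\zeta^\eps$ in the Poincar\'e gauge.

Because of the counterterm $-\sigma^2c_\eps$, the diamagnetic comparison with $A=0$ is lost in the limit. The next lemma replaces it.

\begin{lemma}\label{lem:mag}
One can enlarge $N_\eps$ to a function of $(\xi,\zeta)$, with the same moment and convergence properties, so that $|\sigma F*\zeta^\eps|\le N_\eps$ on $B_R$ and the following holds. If $\beta N_\eps\le1$, $A$ is smooth and $v\in C_c^\infty(B_R)$, then
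\[
\Big|\int\psi^2\big(|D_{A+\beta\alpha}v|^2-|D_Av|^2-\beta^2\sigma^2c_\eps|v|^2\big)\Big|\le\frac{\beta N_\eps}8\int\big(|D_Av|^2+(1+|\curl A|)|v|^2\big).
\]
If $A$ converges in $C^1(\bar B_R)$ as $\eps\to0$, then on $\{\beta N_0<1\}$ the form on the left converges in probability, in the norm of forms on $H_0^1(B_R)$.
\end{lemma}

\begin{proof}
Add to the stationary objects $F*\zeta^\eps\in L^\infty$, and $\alpha$, $|\alpha|^2-\sigma^2c_\eps$, $\alpha\cdot\nabla w$ in $C^{-1/4}$. Only the last is of a new type. By independence it lies in the homogeneous second chaos, and its covariance is bounded by $C(1+\log^2|x-y|)$. So the argument of \cite{HL15} for $|\nabla w|^2-c_\eps$ applies to it.

The form on the left equals $2\int\mathbf J\cdot j+\int Z|v|^2$, where
\[
j=\operatorname{Re}(\bar vD_Av),\qquad\mathbf J=\beta\chi\psi^2\alpha,\qquad Z=\beta^2\chi\psi^2(|\alpha|^2-\sigma^2c_\eps).
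\]
Recall that $\psi=e^{-\beta\chi w}\phi$ with $\phi\in C^{3/2}$. So the only singular product in $\dv\mathbf J=\beta\alpha\cdot\nabla(\chi\psi^2)$ is $\alpha\cdot\nabla w$. Hence $\mathbf J$, $\dv\mathbf J$ and $Z$ converge in $C^{-1/4}$, with norms at most $\beta$ times a polynomial in $M_\eps$.

Use the identities $f=-\Delta G*f-F*f$ and $\Delta\mathbf J=\nabla\dv\mathbf J+\nabla^\perp\curl\mathbf J$. They give
\[
\mathbf J=\nabla^\perp f_1+f_2,\qquad Z=\dv f_3+f_4,
\]
where the $f_i$ satisfy the same bounds and convergence in $L^\infty$. Now integrate by parts, and use
\[
|j|\le|v||D_Av|,\qquad|\nabla|v|^2|\le2|v||D_Av|,\qquad|\curl j|\le|D_Av|^2+|\curl A|\,|v|^2 .
\]
The last inequality is gauge invariant, and it is immediate at a point where $A=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}]
\emph{Construction.} The function $G(\cdot/\sqrt t)-G$ is smooth. So after rescaling, the magnetic potential is $\beta\alpha+A$, where $\alpha$ is built from the rescaled noise, $A$ converges in $C^\infty_{\rm loc}$, and $|\curl A|\le\beta N_\eps$ on $B_R$. By \eqref{eq:gs} and Lemma \ref{lem:mag}, the forms in the proof of Theorem \ref{thm1} remain coercive and convergent. This constructs the operator, and \eqref{eq:scale} holds with $\tau$ multiplied by $1-\sigma^2$.

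By gauge invariance, the spectrum on a rectangle is a translation covariant function of the restriction of $(\xi,\zeta)$ to that rectangle. So Lemma \ref{lem:boxes} holds for rectangles, and these are the only sets to which it was applied.

\emph{Upper bounds.} Rescale with $t=t_L$, and let $R$ be at most polynomial in $1/\beta$. By Fubini's theorem there is a compact set $\cG'$ with $\P(\zeta\in\cG')\ge\frac12$ such that
\[
\P\big(N_\eps(\xi,\zeta_0)\le\beta^{-1/4}\big)>\tfrac12\quad\text{for every }\zeta_0\in\cG'.
\]
By (G1), outside an event of probability at most $e^{-2m^2/\beta^2}=L^{-8}$, we can write $\zeta=\zeta_0+h'$ with $\zeta_0\in\cG'$ and $\beta\|h'\|_2\le2m$.

Fix such a $\zeta$. The magnetic potential is $\beta\alpha(\zeta_0)+A$, where $A$ is smooth, does not depend on $\xi$, and has
\[
\curl A=\beta\sigma\big((h')^\eps-F*\zeta_0^\eps\big).
\]
This is bounded in $L^2+L^\infty$, so $\int|\curl A||v|^2\le C(\|D_Av\|_2^2+\|v\|_2^2)$. Choose $\cG\subset\{N_\eps(\cdot,\zeta_0)\le\beta^{-1/4}\}$. By Lemma \ref{lem:mag}, the identity \eqref{eq:key} holds with this $A$.

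Conditionally on such a $\zeta$, we therefore have \eqref{eq:up1} with $m_U(x)\ge m\sqrt x$, as well as \eqref{eq:up2} and Lemma \ref{lem:shape}. The concavity given by (G2) also holds conditionally. The proof of Lemma \ref{lem:reg} uses only this concavity and \eqref{eq:up1}, so its conclusion holds conditionally, uniformly in $\zeta$ and $\eps$. Average over $\zeta$ and let $\eps\to0$. We obtain Lemma \ref{lem:reg} under the joint law, and the upper bounds on the tails of $\Lambda_1$ and $\Lambda_2$ up to an additive error $L^{-8}$. This error is negligible in all our sums, which have $O(L^2)$ terms.

\emph{Lower bound.} If $\zeta\in\cG'$, then $|\curl A|\le\beta^{3/4}$. So on any fixed ball, $A=\nabla\phi+O(\beta^{3/4})$ for some $\phi$. Apply \eqref{eq:low} to $v=e^{i\phi}f$, where $f\in C_c^\infty$ is a fixed near-optimiser for zero field. This gives
\[
\P\big(\Lambda_1(B_1)>xt_L\big)\ge L^{-2x-o(1)},\qquad x\in(\tfrac12,1).
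\]

With these bounds, the Borel--Cantelli argument in the proof of Theorem \ref{thm2}, applied to a tiling by unit boxes, gives $\lambda_n^L\sim-t_L$ almost surely. All the inputs of Section \ref{sec:poisson} are now available, so its conclusions hold too.
\end{proof}

\section{Generalisations and open questions}\label{sec:open}
The statements in this section are not proved here.

\paragraph{Centring for rough or strong fields.} Outside Assumption \ref{ass:B}, we know $a_L$ only implicitly: up to $o(b_L)$, it is the $e^{-1}$-quantile of $-\lambda_1^L$. For the white noise magnetic field, the factor $1-\sigma^2$ in front of $\tau$ suggests that Theorem \ref{thm4} holds with $\theta=\frac32-(1-\sigma^2)\frac\rho{4\pi}$ and a different constant.

\paragraph{Critical fields.} For a planar field of size $b\log|x|$, Theorem \ref{thm2} shows that the leading order changes. We expect it to be governed by the optimal constant in the magnetic Sobolev inequality for a uniform field. The proof of Lemma \ref{lem:reg} would then require this constant to be differentiable in the energy.

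\paragraph{Density of states.} For $A=0$, Theorem \ref{thm4} suggests that the integrated density of states at $-x$ is equivalent to $C_*x^\theta e^{-\rho x^p}$. A proof would also require moment bounds on the number of eigenvalues below $-x$.

\end{document}
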